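\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hG}{{\widehat{G}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}

\begin{document}
\title[Equivariant autoequivalences without the double dual]{Equivariant autoequivalences and stable tilting objects without the double dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
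\subjclass[2020]{18G80, 16S35, 18E05}
\keywords{group action, dual action, forgetful functor, autoequivalence, tilting object}

\begin{abstract}
A theorem of Chen, Chen and Ruan identifies the equivariant autoequivalences and the stable tilting objects for a finite abelian group action with those for the dual action. We give a short direct proof. Functors are descended along the forgetful functor by decomposing Hom spaces into eigenspaces and splitting one idempotent for each object. No monad and no duality theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite abelian group $G$ acting on a linear category $\cC$ produces a second category with a group action: the character group $\hG$ acts on the category $\cC^G$ of equivariant objects by rescaling the equivariant structures. The symmetry between an action and this \emph{dual action} goes back to the theory of skew group algebras \cite{RR}. Chen, Chen and Ruan \cite{CCR} show that it extends to tilting theory, and apply this to compare weighted projective lines of different tubular types.

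To state their theorem, fix a field $k$ and suppose that $G$ \emph{splits} over $k$, meaning that the algebra $kG$ is a product of copies of $k$. For a triangle action of $G$ on a $k$-linear triangulated category $\cT$, write $\Aut_\vartriangle(\cT;G)$ for the group of isoclasses of $G$-equivariant triangle autoequivalences. It permutes the set $\Tilt^G(\cT)$ of isoclasses of basic $G$-stable tilting objects. Our aim is a simpler proof of the following result, which is \cite[Theorem~A]{CCR}; see Theorems~\ref{thm:aut} and~\ref{thm:tilt}.

\vskip 5pt

\noindent {\bf Theorem A}. \emph{Suppose that a finite abelian group $G$, split over $k$, acts by triangle autoequivalences on a Hom-finite Krull-Schmidt triangulated category $\cT$, and give $\cT^G$ the dual action. Then equivariantization is an isomorphism of groups
$$(-)^G\colon \Aut_\vartriangle(\cT;G)\stackrel{\sim}\longrightarrow \Aut_\vartriangle(\cT^G;\hG),$$
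and there is a bijection
$$\iota\colon \Tilt^G(\cT)\stackrel{\sim}\longrightarrow \Tilt^{\hG}(\cT^G)$$
with $\iota(FM)\simeq F^G(\iota M)$ for all $F\in\Aut_\vartriangle(\cT;G)$ and $M\in\Tilt^G(\cT)$. Hence $\iota$ induces a bijection
$$\Tilt^G(\cT)/\Aut_\vartriangle(\cT;G)\stackrel{\sim}\longrightarrow \Tilt^{\hG}(\cT^G)/\Aut_\vartriangle(\cT^G;\hG).$$}

The difficulty lies in the isomorphism of groups. The proof in \cite{CCR} rests on Elagin's duality $\cC\simeq(\cC^G)^{\hG}$ \cite[Theorem~4.2]{El}, which is obtained from two monadicity results and an isomorphism of monads. The duality is then made equivariant for the double-dual action, and conjugation by it is identified with equivariantizing twice. Another route, indicated in \cite[Remark~5.4]{CCR}, is the $2$-equivalence \cite[Theorem~4.4]{DGNO}, where $\cC$ is recovered from $\cC^G$ by de-equivariantization; compare also \cite{Asa17}. Both routes build a third category and compare it, together with its action, with $\cC$.

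We work only with the forgetful functor $U\colon\cC^G\to\cC$ and two of its elementary properties: every object of $\cC$ is a direct summand of some $UA$, and
$$\Hom_\cC(UA,UB)=\bigoplus_{\chi\in\hG}\Hom_{\cC^G}(A,\chi B).$$
They imply that $\hG$-invariant functors and natural transformations on $\cC^G$ descend to $\cC$. For a $\hG$-equivariant endofunctor $H$ of $\cC^G$, the functor $UH$ therefore descends to an endofunctor $F$ of $\cC$, and up to isomorphism $H(X,\alpha)=(FX,\beta)$. The quotient $\beta_g\circ F(\alpha_g)^{-1}$ is unchanged when $\alpha$ is rescaled by a character. So it descends as well, and it is the required equivariant structure on $F$. Its coherence condition is just the statement that $(FX,\beta)$ is an equivariant object.

The ingredients are known. The decomposition of Hom spaces is in \cite[Lemma~4.1]{BKR} and \cite[Subsection~2.2]{Sun}. The idea of keeping only the equivariant objects but all morphisms between them, and of recovering the other objects as summands, appears in \cite[Subsection~28.4]{RW}. Proposition~\ref{prop:descent} combines the universal property of an orbit category \cite[Section~2]{Asa11} with that of an idempotent completion \cite[Proposition~1.3]{BS}. For tilting objects we use induction and restriction, as in \cite[Theorem~7.11]{CCR}; see also \cite{Sun,KKKMM}. Our contribution is the direct passage from these ingredients to the isomorphism of groups. We prove all of them here, and quote only general facts on triangulated categories, Krull-Schmidt categories and quasi-inverses.

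Section~2 establishes the two properties of $U$. In Section~3 we descend equivariant functors between additive categories. Section~4 adds the triangulated structure, and Section~5 treats stable tilting objects.

Throughout, categories are $k$-linear and skeletally small, and functors are $k$-linear. The group $G$ is abelian of order $n$ with unit $e$, and it splits over $k$. Thus $\hG=\Hom(G,k^*)$ has $n$ elements, and every $kG$-module is the direct sum of its eigenspaces for the characters.

\section{Equivariant objects and the dual action}

This section fixes the notation, which agrees with that of \cite{CCR} up to abbreviations, and proves what we need about the forgetful functor.

\subsection{The decomposition of Hom spaces}

An \emph{action} of $G$ on an additive category $\cC$ is given by autoequivalences $F_g$ and natural isomorphisms $\varepsilon_{g,h}\colon F_gF_h\to F_{gh}$ with
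\begin{align}\label{equ:action}
\varepsilon_{gh,l}\circ\varepsilon_{g,h}F_l=\varepsilon_{g,hl}\circ F_g\varepsilon_{h,l}
\end{align}
for $g,h,l\in G$. An object of $\cC^G$ is a pair $A=(X,\alpha)$, where the isomorphisms $\alpha_g\colon X\to F_gX$ satisfy
\begin{align}\label{equ:object}
\alpha_{gh}=(\varepsilon_{g,h})_X\circ F_g(\alpha_h)\circ\alpha_g.
\end{align}
The morphisms $(X,\alpha)\to(Y,\beta)$ are those $f\colon X\to Y$ with $\beta_g\circ f=F_g(f)\circ\alpha_g$ for all $g$. We put $U(X,\alpha)=X$, and always regard $\Hom_{\cC^G}(A,B)$ as a subspace of $\Hom_\cC(UA,UB)$.

A character $\chi\in\hG$ defines an automorphism of $\cC^G$, again written $\chi$, by
$$\chi(X,\alpha)=(X,(\chi(g)^{-1}\alpha_g)_{g\in G}),\qquad \chi(f)=f.$$
These automorphisms, with identities in the role of $\varepsilon$, form the \emph{dual action} of $\hG$. Note that $U\chi=U$.

\begin{lem}\label{lem:weights}
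For $A,B\in\cC^G$, there is an internal direct sum decomposition
$$\Hom_\cC(UA,UB)=\bigoplus_{\chi\in\hG}\Hom_{\cC^G}(A,\chi B).$$
\end{lem}

\begin{proof}
Write $A=(X,\alpha)$ and $B=(Y,\beta)$. The formula $g.f=\beta_g^{-1}\circ F_g(f)\circ\alpha_g$ defines invertible linear operators on $\Hom_\cC(X,Y)$. By (\ref{equ:object}) and the naturality of $\varepsilon_{g,h}$, we have $g.(h.f)=(gh).f$. So $\Hom_\cC(X,Y)$ is a $kG$-module. A morphism $f$ lies in $\Hom_{\cC^G}(A,\chi B)$ exactly when $g.f=\chi(g)^{-1}f$ for all $g$. Hence the stated decomposition is the one into eigenspaces.
\end{proof}

\subsection{Induced objects}

For $X\in\cC$, let $\Ind X$ be the object $\bigoplus_{h\in G}F_hX$ with the equivariant structure whose $g$-th member has the components $(\varepsilon_{g,h})_X^{-1}\colon F_{gh}X\to F_gF_hX$. Here (\ref{equ:object}) holds by (\ref{equ:action}). With $\Ind f=\bigoplus_hF_h(f)$, we obtain a functor $\Ind\colon\cC\to\cC^G$. Parts (2) and (3) below are needed only in Section~5.

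\begin{lem}\label{lem:ind}
Let $X\in\cC$, $A\in\cC^G$ and $\chi\in\hG$.
\begin{enumerate}
\item $X$ is isomorphic to the direct summand $F_eX$ of $U\Ind X$.
\item $\Ind$ is left adjoint to $U$.
\item $\chi\Ind X\simeq\Ind X$ and $\Ind UA\simeq\bigoplus_{\psi\in\hG}\psi A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $F_eF_eX\simeq F_eX$, and $F_e$ is fully faithful.

(2) A morphism $\Ind X\to(Y,\beta)$ is a family $(f_h\colon F_hX\to Y)_{h\in G}$ with
$$\beta_g\circ f_{gh}\circ(\varepsilon_{g,h})_X=F_g(f_h).$$
Taking $h=e$ shows that it is determined by $f_e$. By (\ref{equ:object}), each $f\colon X\to Y$ gives such a family $f_h=\beta_h^{-1}\circ F_h(f)$, naturally in $X$ and $(Y,\beta)$. This assignment is bijective, because $f\mapsto\beta_e^{-1}\circ F_e(f)$ is a bijection onto $\Hom_\cC(F_eX,Y)$.

(3) By (2) and $U\chi^{-1}=U$, both $\chi\Ind$ and $\Ind$ are left adjoint to $U$. By (2) and Lemma~\ref{lem:weights}, we have
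$$\Hom_{\cC^G}(\Ind UA,B)\simeq\Hom_\cC(UA,UB)=\bigoplus_{\psi\in\hG}\Hom_{\cC^G}(\psi^{-1}A,B)$$
naturally in $B$. Now apply Yoneda's lemma.
\end{proof}

\section{The descent of equivariant functors}

Let $\cC$ be an additive category with a $G$-action. We first descend invariant functors along $U$, and then deduce the additive form of the isomorphism in Theorem~A.

\subsection{Descent along the forgetful functor}

\begin{prop}\label{prop:descent}
Let $\cD$ be a category in which idempotents split.
\begin{enumerate}
\item Let $F,F'\colon\cC\to\cD$ be functors, and $\zeta\colon FU\to F'U$ a natural transformation with $\zeta_{\chi A}=\zeta_A$ for all $\chi$ and $A$. Then $\zeta=\eta U$ for a unique natural transformation $\eta\colon F\to F'$. If $\zeta$ is invertible, so is $\eta$.
\item Let $P\colon\cC^G\to\cD$ be a functor with natural isomorphisms $\theta_\chi\colon P\chi\to P$ satisfying
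\begin{align}\label{equ:theta}
(\theta_{\chi\psi})_A=(\theta_\psi)_A\circ(\theta_\chi)_{\psi A}.
\end{align}
Then there are a functor $F\colon\cC\to\cD$ and a natural isomorphism $\phi\colon FU\to P$ satisfying
\begin{align}\label{equ:phi}
\phi_A=(\theta_\chi)_A\circ\phi_{\chi A}.
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ind}(1), we may choose for each $X\in\cC$ morphisms
$$X\stackrel{i_X}\longrightarrow U\Ind X\stackrel{p_X}\longrightarrow X$$
with $p_Xi_X=\Id_X$.

(1) For $f\in\Hom_{\cC^G}(A,\chi B)$ we have $F'(f)\zeta_A=\zeta_{\chi B}F(f)=\zeta_BF(f)$. By Lemma~\ref{lem:weights}, the equality $F'(f)\zeta_A=\zeta_BF(f)$ then holds for \emph{every} $f\colon UA\to UB$ in $\cC$. Naturality forces
$$\eta_X=F'(p_X)\,\zeta_{\Ind X}\,F(i_X),$$
and we take this as the definition. The equality just proved, applied to $p_{UA}$, gives $\eta_{UA}=\zeta_A$. Applied to $i_Yfp_X$ for a morphism $f\colon X\to Y$, it gives
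$$F'(f)\eta_X=F'(p_Y)F'(i_Yfp_X)\zeta_{\Ind X}F(i_X)=F'(p_Y)\zeta_{\Ind Y}F(i_Yf)=\eta_YF(f).$$
If $\zeta$ is invertible, then $\zeta^{-1}$ descends too, and by uniqueness it yields an inverse of $\eta$.

(2) Let $\cE$ be the category with the same objects as $\cC^G$ and with $\Hom_\cE(A,B)=\Hom_\cC(UA,UB)$. We first extend $P$ to $\cE$. Put $QA=PA$ and
$$Q(f)=(\theta_\chi)_B\circ P(f)\quad\mbox{for } f\in\Hom_{\cC^G}(A,\chi B)\subseteq\Hom_\cE(A,B),$$
and extend linearly by Lemma~\ref{lem:weights}. For such an $f$ and for $f'\in\Hom_{\cC^G}(B,\psi C)$, the composite $f'f$ in $\cE$ is the morphism $\chi(f')\circ f\colon A\to\chi\psi C$ of $\cC^G$. So (\ref{equ:theta}) and the naturality of $\theta_\chi$ give
\begin{align*}
Q(f'f)&=(\theta_\psi)_C\,(\theta_\chi)_{\psi C}\,P(\chi(f'))\,P(f)\\
&=(\theta_\psi)_C\,P(f')\,(\theta_\chi)_B\,P(f)=Q(f')Q(f).
\end{align*}
Moreover, (\ref{equ:theta}) forces $\theta_1=\Id$ for the trivial character. Hence $Q\colon\cE\to\cD$ is a functor extending $P$.

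Next, split the idempotent $Q(i_Xp_X)$ of $Q(\Ind X)$. This gives an object $FX$ and morphisms $r_X,s_X$ with $s_Xr_X=Q(i_Xp_X)$ and $r_Xs_X=\Id_{FX}$. For $f\colon X\to Y$ in $\cC$ and for $A\in\cE$, set
$$F(f)=r_Y\,Q(i_Yfp_X)\,s_X,\qquad \phi_A=Q(p_{UA})\,s_{UA}\colon FUA\longrightarrow QA.$$
Here $p_{UA}$ is viewed in $\Hom_\cE(\Ind UA,A)$. The relations $s_Yr_Y=Q(i_Yp_Y)$ and $p_Yi_Y=\Id_Y$ show that $F$ is a functor, that $\phi_A$ has the inverse $r_{UA}Q(i_{UA})$, and that
$$\phi_BF(f)=Q(fp_{UA})\,s_{UA}=Q(f)\,\phi_A\quad\mbox{for all } f\in\Hom_\cE(A,B).$$
In particular, $\phi$ is natural on $\cC^G$. Finally, apply the last equality to $\Id_{UA}\in\Hom_\cE(\chi A,A)$. Its image under $Q$ is $(\theta_\chi)_A$, so we obtain (\ref{equ:phi}).
\end{proof}

\subsection{An equivalence of functor categories}

Let $\cD$ be a second additive category with a $G$-action, for which we use the same symbols $F_g$ and $\varepsilon_{g,h}$. An \emph{equivariant functor} $(F,\delta)\colon\cC\to\cD$ is a functor $F$ with natural isomorphisms $\delta_g\colon FF_g\to F_gF$ such that
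\begin{align}\label{equ:functor}
\delta_{gh}\circ F\varepsilon_{g,h}=\varepsilon_{g,h}F\circ F_g\delta_h\circ\delta_gF_h.
\end{align}
A morphism $(F,\delta)\to(F',\delta')$ is a natural transformation $\eta\colon F\to F'$ such that
\begin{align}\label{equ:morphism}
F_g\eta\circ\delta_g=\delta'_g\circ\eta F_g.
\end{align}
These form a category $\Fun_G(\cC,\cD)$. Equivariant functors are composed by the rule $(E,\partial)(F,\delta)=(EF,(\partial_gF\circ E\delta_g)_{g\in G})$.

Both conditions can be read off from equivariant objects. Given any natural isomorphisms $\delta_g\colon FF_g\to F_gF$ and any $(X,\alpha)\in\cC^G$, put
$$\alpha^\delta_g=(\delta_g)_X\circ F(\alpha_g)\colon FX\longrightarrow F_gFX.$$

\begin{lem}\label{lem:test}
\begin{enumerate}
\item Condition (\ref{equ:functor}) holds if and only if $(FX,\alpha^\delta)$ is an object of $\cD^G$ for all $(X,\alpha)\in\cC^G$.
\item For equivariant functors $(F,\delta)$ and $(F',\delta')$, a natural transformation $\eta\colon F\to F'$ satisfies (\ref{equ:morphism}) if and only if $\eta_X$ is a morphism $(FX,\alpha^\delta)\to(F'X,\alpha^{\delta'})$ for all $(X,\alpha)\in\cC^G$.
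\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ind}(1), two natural transformations between functors on $\cC$ agree as soon as they agree at each $X$ underlying some $(X,\alpha)$. Evaluate (\ref{equ:functor}) at such an $X$, and precompose with the isomorphism $FF_g(\alpha_h)\circ F(\alpha_g)$. By (\ref{equ:object}) on the left and the naturality of $\delta_g$ on the right, the result is
$$\alpha^\delta_{gh}=(\varepsilon_{g,h})_{FX}\circ F_g(\alpha^\delta_h)\circ\alpha^\delta_g.$$
This proves (1). Likewise, evaluate (\ref{equ:morphism}) at $X$ and precompose with the isomorphism $F(\alpha_g)$. By the naturality of $\eta$, the result is $F_g(\eta_X)\circ\alpha^\delta_g=\alpha^{\delta'}_g\circ\eta_X$. This proves (2).
\end{proof}

Thus an equivariant functor $F=(F,\delta)$ induces $F^G\colon\cC^G\to\cD^G$, and a morphism $\eta\colon F\to F'$ induces $\eta^G\colon F^G\to F'^G$, by
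$$F^G(X,\alpha)=(FX,\alpha^\delta),\qquad F^G(f)=F(f),\qquad(\eta^G)_A=\eta_{UA}.$$
Since $F$ is $k$-linear, we have $F^G\chi=\chi F^G$. We regard $F^G$ as a $\hG$-equivariant functor by means of these identities. The formulas give
\begin{align}\label{equ:strict}
UF^G=FU,\qquad \Id^G=\Id,\qquad (EF)^G=E^GF^G,\qquad(E\eta E')^G=E^G\eta^GE'^G
\end{align}
for equivariant functors $E$ and $E'$, whenever the composites are defined.

\begin{thm}\label{thm:additive}
If idempotents split in $\cD$, then
$$(-)^G\colon\Fun_G(\cC,\cD)\longrightarrow\Fun_{\hG}(\cC^G,\cD^G)$$
is an equivalence of categories.
\end{thm}

\begin{proof}
A morphism $\zeta\colon F^G\to F'^G$ of $\hG$-equivariant functors is a natural transformation with $\zeta_{\chi A}=\zeta_A$. By Proposition~\ref{prop:descent}(1), there is a unique $\eta\colon F\to F'$ with $\eta_{UA}=\zeta_A$, and it satisfies (\ref{equ:morphism}) by Lemma~\ref{lem:test}(2). So $(-)^G$ is fully faithful.

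Let $(H,\theta)$ be an object of $\Fun_{\hG}(\cC^G,\cD^G)$. For the isomorphisms $\theta_\chi\colon H\chi\to\chi H$, condition (\ref{equ:functor}) reads as (\ref{equ:theta}). So Proposition~\ref{prop:descent}(2) applies to $P=UH$, and gives $F\colon\cC\to\cD$ and $\phi\colon FU\to UH$. Transport the equivariant structure of each $HA$ to $FUA$ along $\phi_A$. This replaces $(H,\theta)$ by an isomorphic $\hG$-equivariant functor of the form
$$HA=(FUA,\beta^A),\qquad H(f)=F(f).$$
The new $(\theta_\chi)_A$ is $\phi_A^{-1}\circ(\theta_\chi)_A\circ\phi_{\chi A}$, which is the identity of $FUA$ by (\ref{equ:phi}). As it is a morphism $H\chi A\to\chi HA$ in $\cD^G$, we get
\begin{align}\label{equ:beta}
\beta^{\chi A}_g=\chi(g)^{-1}\beta^A_g.
\end{align}

Fix $g\in G$. For $A=(X,\alpha)$, consider the isomorphism
$$\beta^A_g\circ F(\alpha_g)^{-1}\colon FF_g(UA)\longrightarrow F_gF(UA).$$
Both factors are natural in $A\in\cC^G$. By (\ref{equ:beta}), the composite is the same for $\chi A$ as for $A$. Hence Proposition~\ref{prop:descent}(1) provides a natural isomorphism $\delta_g\colon FF_g\to F_gF$ with $\alpha^\delta_g=\beta^A_g$ for all $A$. Now $(FX,\alpha^\delta)=HA$ is an object of $\cD^G$. By Lemma~\ref{lem:test}(1), the pair $(F,\delta)$ is an equivariant functor, and by construction $F^G=(H,\theta)$.
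\end{proof}

\begin{rem}
Theorem~\ref{thm:additive} is the assertion on Hom categories in the $2$-equivalence suggested by Asashiba in \cite[Remark~5.4]{CCR}. Over an algebraically closed field of characteristic zero, and for idempotent complete categories, it is also a consequence of \cite[Theorem~4.4]{DGNO}. The remaining part of that $2$-equivalence says that every $\hG$-action on an idempotent complete category is equivalent to a dual action. This part is not needed for Theorem~A.
\end{rem}

\section{Equivariant triangle autoequivalences}

A connecting isomorphism is a morphism of equivariant functors, so Theorem~\ref{thm:additive} applies to it as well. Only exactness requires a further argument. In this section, $\cT$ is an idempotent complete pre-triangulated category with translation $\Sigma$; the octahedral axiom is not required.

\subsection{The setting}

A triangle functor is written $(F,\omega)$, with connecting isomorphism $\omega\colon F\Sigma\to\Sigma F$. A morphism $\eta\colon(F,\omega)\to(F',\omega')$ has to satisfy
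\begin{align}\label{equ:tri-morphism}
\Sigma\eta\circ\omega=\omega'\circ\eta\Sigma.
\end{align}
We fix a \emph{triangle action} of $G$ on $\cT$. This is an action by triangle autoequivalences $(F_g,\omega_g)$ in which the $\varepsilon_{g,h}$ are morphisms of triangle functors, that is,
\begin{align}\label{equ:tri-action}
\omega_{gh}\circ\varepsilon_{g,h}\Sigma=\Sigma\varepsilon_{g,h}\circ\omega_gF_h\circ F_g\omega_h.
\end{align}
Equivalently, $\Sigma=(\Sigma,(\omega_g^{-1})_{g\in G})$ is an equivariant functor.

By definition, the translation of $\cT^G$ is $\Sigma^G$, and a triangle in $\cT^G$ is exact if its image under $U$ is exact. As $n$ is invertible in $k$, this makes $\cT^G$ pre-triangulated; see \cite[Theorem~4.1]{Bal} and \cite[Proposition~3.3]{Sun}. We need this fact only to give Theorem~A its meaning. The functors $U$ and $\chi$ are triangle functors with identity connecting isomorphisms. In particular, the dual action is a triangle action, and the $\hG$-equivariant structure that it puts on $\Sigma^G$ is the one from Subsection~3.2.

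By (\ref{equ:tri-action}), the maps $\bigoplus_h(\omega_h)_X$ are isomorphisms $\Ind\Sigma X\to\Sigma^G\Ind X$ in $\cT^G$. They make $\Ind$ a triangle functor, because for an exact triangle $\Delta$ the triangle $U\Ind\Delta\simeq\bigoplus_hF_h\Delta$ is exact. Here and below we use that a finite direct sum of triangles is exact if and only if each summand is; see \cite[Propositions~1.2.1 and~1.2.3]{Nee}.

An \emph{equivariant triangle endofunctor} of $\cT$ is a triangle functor $(F,\omega)$ with an equivariant structure $\delta$ in which each $\delta_g$ is a morphism of triangle functors:
$$\Sigma\delta_g\circ\omega F_g\circ F\omega_g=\omega_gF\circ F_g\omega\circ\delta_g\Sigma.$$
We rewrite this condition as
$$F_g\omega\circ(\delta_g\Sigma\circ F\omega_g^{-1})=(\omega_g^{-1}F\circ\Sigma\delta_g)\circ\omega F_g,$$
which is (\ref{equ:morphism}) for $\omega$. Hence an equivariant triangle endofunctor is the same as an object $F$ of $\Fun_G(\cT,\cT)$ with an isomorphism $\omega\colon F\Sigma\to\Sigma F$ \emph{in that category}, such that $(F,\omega)$ preserves exact triangles. An isomorphism between two of them is an isomorphism in $\Fun_G(\cT,\cT)$ satisfying (\ref{equ:tri-morphism}).

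The isoclasses form a monoid $\End_\vartriangle(\cT;G)$ under composition. Its group of units is $\Aut_\vartriangle(\cT;G)$, the set of classes for which $F$ is an equivalence. Indeed, an adjoint quasi-inverse of such an $F$ has an equivariant structure for which the unit and counit are equivariant; see \cite[Subsection~2.3]{Sun}. Its usual connecting isomorphism is composed of the unit, the counit and $\omega^{-1}$, and so is equivariant too. The same description applies to the dual action on $\cT^G$.

\subsection{The isomorphism of groups}

If $(F,\omega)$ is an equivariant triangle endofunctor of $\cT$, then $(F^G,\omega^G)$ preserves exact triangles, since $UF^G=FU$ and $U\omega^G=\omega U$. By (\ref{equ:strict}), the assignment $(F,\omega)\mapsto(F^G,\omega^G)$ respects isomorphisms and composition.

\begin{thm}\label{thm:aut}
Equivariantization is an isomorphism of monoids
$$(-)^G\colon\End_\vartriangle(\cT;G)\stackrel{\sim}\longrightarrow\End_\vartriangle(\cT^G;\hG).$$
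It therefore restricts to an isomorphism $\Aut_\vartriangle(\cT;G)\stackrel{\sim}\longrightarrow\Aut_\vartriangle(\cT^G;\hG)$.
\end{thm}

\begin{proof}
Let $\zeta\colon(F^G,\omega^G)\to(F'^G,\omega'^G)$ be an isomorphism. By Theorem~\ref{thm:additive}, we have $\zeta=\eta^G$ for an isomorphism $\eta\colon F\to F'$ in $\Fun_G(\cT,\cT)$. The two sides of (\ref{equ:tri-morphism}) have the same image under the faithful functor $(-)^G$, so they are equal. This proves injectivity.

Let $(H,v)$ be a $\hG$-equivariant triangle endofunctor of $\cT^G$. By Theorem~\ref{thm:additive}, after transporting $v$ along an isomorphism we may assume that $H=F^G$. Then $v$ is an isomorphism $(F\Sigma)^G\to(\Sigma F)^G$. By the same theorem, $v=\omega^G$ for an isomorphism $\omega\colon F\Sigma\to\Sigma F$ in $\Fun_G(\cT,\cT)$.

It remains to see that $(F,\omega)$ sends an exact triangle $\Delta$ to an exact triangle. The isomorphism of triangles $\varepsilon_{e,e}\colon F_eF_e\Delta\to F_e\Delta$ gives $F_e\Delta\simeq\Delta$, since $F_e$ is fully faithful. Thus $\Delta$ is a direct summand of $U\Ind\Delta$, and $F\Delta$ is a direct summand of
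$$FU\Ind\Delta=UH\Ind\Delta.$$
This triangle is exact, because $\Ind$, $H$ and $U$ are triangle functors. Hence so is $F\Delta$.
\end{proof}

\section{Stable tilting objects}

We now complete the proof of Theorem~A. Assume in addition that $\cT$ is Hom-finite. A Hom-finite additive category is Krull-Schmidt if and only if it is idempotent complete; see \cite[Corollary~4.4]{Kr}. So the present setting includes that of Theorem~A.

\begin{lem}\label{lem:KS}
The category $\cT^G$ is Hom-finite and Krull-Schmidt.
\end{lem}

\begin{proof}
It is Hom-finite because $U$ is faithful. Split an idempotent of $(X,\alpha)$ in $\cT$ as $sr$ with $rs=\Id_Y$. Then $\beta_g=F_g(r)\alpha_gs$ has the inverse $r\alpha_g^{-1}F_g(s)$, and satisfies $F_g(s)\beta_g=\alpha_gs$ and $\beta_gr=F_g(r)\alpha_g$. The relation (\ref{equ:object}) for $\beta$ follows from the one for $\alpha$ after composing with the monomorphism $F_{gh}(s)$. So the idempotent splits through $(Y,\beta)$.
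\end{proof}

The following terms apply to both $\cT$ and $\cT^G$. An object $M$ is \emph{stable} if it is isomorphic to all its images under the acting group, and \emph{basic} if its indecomposable summands are pairwise non-isomorphic. It is \emph{tilting} if $\Hom(M,\Sigma^iM)=0$ for $i\neq0$ and the thick subcategory $\thick\langle M\rangle$ generated by $M$ is the whole category. Equivariant triangle autoequivalences preserve all three properties, which gives the group actions in Theorem~A.

Let $\add M$ consist of the direct summands of finite direct sums of copies of $M$. Up to isomorphism there is a unique basic object $M^\flat$ with $\add M^\flat=\add M$. The operation $(-)^\flat$ commutes with autoequivalences, so it preserves stability. Moreover, $M$ is tilting if and only if $M^\flat$ is.

\begin{thm}\label{thm:tilt}
The assignments $\iota(M)=(\Ind M)^\flat$ and $\kappa(A)=(UA)^\flat$ are mutually inverse bijections between $\Tilt^G(\cT)$ and $\Tilt^{\hG}(\cT^G)$. For $F\in\Aut_\vartriangle(\cT;G)$ we have $\iota(FM)\simeq F^G(\iota M)$. Consequently, $\iota$ induces a bijection
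$$\Tilt^G(\cT)/\Aut_\vartriangle(\cT;G)\stackrel{\sim}\longrightarrow\Tilt^{\hG}(\cT^G)/\Aut_\vartriangle(\cT^G;\hG).$$
\end{thm}

\begin{proof}
Every $UA$ is $G$-stable, by the equivariant structure of $A$, and every $\Ind M$ is $\hG$-stable by Lemma~\ref{lem:ind}(3). For stable objects $M\in\cT$ and $A\in\cT^G$, the definition of $\Ind$ and the same lemma give
\begin{align}\label{equ:powers}
U\Ind M\simeq M^{\oplus n},\qquad\Ind UA\simeq A^{\oplus n}.
\end{align}
So $\iota$ and $\kappa$ are mutually inverse on isoclasses of basic stable objects.

We claim that a stable object $A$ is tilting if and only if $UA$ is. Adjunction and (\ref{equ:powers}) give
$$\Hom_\cT(UA,\Sigma^iUA)\simeq\Hom_{\cT^G}(A,(\Sigma^G)^iA)^{\oplus n},$$
so the two vanishing conditions are equivalent. Since $U$ and $\Ind$ are triangle functors, $U$ maps $\thick\langle A\rangle$ into $\thick\langle UA\rangle$, and $\Ind$ maps $\thick\langle UA\rangle$ into $\thick\langle\Ind UA\rangle=\thick\langle A\rangle$. By Lemma~\ref{lem:ind}, each $X\in\cT$ is a summand of $U\Ind X$, and each $B\in\cT^G$ is a summand of $\Ind UB$. Therefore $\thick\langle A\rangle=\cT^G$ if and only if $\thick\langle UA\rangle=\cT$. This proves the claim, and with it the first assertion.

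Finally, $UF^G=FU$ gives $\kappa(F^GA)\simeq F(\kappa A)$. Taking $A=\iota(M)$ and applying $\iota$, we obtain $F^G(\iota M)\simeq\iota(FM)$. The bijection of orbit sets now follows from Theorem~\ref{thm:aut}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asa11} {\sc H. Asashiba}, {\em A generalization of Gabriel's Galois covering functors and derived equivalences}, J. Algebra {\bf 334} (2011), 109--149.

\bibitem{Asa17} {\sc H. Asashiba}, {\em A generalization of Gabriel's Galois covering functors II: 2-categorical Cohen-Montgomery duality}, Appl. Categ. Structures {\bf 25} (2017), 155--186.

\bibitem{Bal} {\sc P. Balmer}, {\em Separability and triangulated categories}, Adv. Math. {\bf 226} (2011), 4352--4372.

\bibitem{BS} {\sc P. Balmer and M. Schlichting}, {\em Idempotent completion of triangulated categories}, J. Algebra {\bf 236} (2001), 819--834.

\bibitem{BKR} {\sc T. Bridgeland, A. King and M. Reid}, {\em The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. {\bf 14} (2001), 535--554.

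\bibitem{CCR} {\sc J. Chen, X.-W. Chen and S. Ruan}, {\em The dual actions, equivariant autoequivalences and stable tilting objects}, Ann. Inst. Fourier (Grenoble) {\bf 70} (2020), 2677--2736; arXiv:1708.08222.

\bibitem{DGNO} {\sc V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik}, {\em On braided fusion categories I}, Selecta Math. (N.S.) {\bf 16} (2010), 1--119.

\bibitem{El} {\sc A. Elagin}, {\em On equivariant triangulated categories}, arXiv:1403.7027.

\bibitem{KKKMM} {\sc Y. Kimura, R. Koshio, Y. Kozakai, H. Minamoto and Y. Mizuno}, {\em $\tau$-tilting theory and silting theory of skew group algebra extensions}, arXiv:2407.06711.

\bibitem{Kr} {\sc H. Krause}, {\em Krull-Schmidt categories and projective covers}, Expo. Math. {\bf 33} (2015), 535--549.

\bibitem{Nee} {\sc A. Neeman}, Triangulated Categories, Ann. of Math. Stud. {\bf 148}, Princeton Univ. Press, 2001.

\bibitem{RR} {\sc I. Reiten and Ch. Riedtmann}, {\em Skew group algebras in the representation theory of Artin algebras}, J. Algebra {\bf 92} (1985), 224--282.

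\bibitem{RW} {\sc A. Romanov and G. Williamson}, {\em Langlands correspondence and Bezrukavnikov's equivalence}, arXiv:2103.02329.

\bibitem{Sun} {\sc C. Sun}, {\em A note on equivariantization of additive categories and triangulated categories}, J. Algebra {\bf 534} (2019), 483--530; arXiv:1708.05275.

\end{thebibliography}

\end{document}
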